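# DNR is weaker than WWKL: a proof without bushy trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambos-Spies, Kjos-Hanssen, Lempp and Slaman separated DNR from WWKL₀ by building, for each recursive $h$, an ω-model of DNR with no $h$-bounded diagonally nonrecursive function. We give a one-page construction of such a model, for arbitrary $h$. It replaces the combinatorics of bushy trees by a list of forbidden values and one application of the compactness of Cantor space.

## 1. Introduction

Let $(\Phi_e)$ be a standard list of the Turing functionals. Write $J^X(x)=\Phi_x^X(x)$ and $J=J^\emptyset$. A total function $f:\omega\to\omega$ is *DNR relative to $X$* if $f(x)\ne J^X(x)$ whenever $J^X(x)$ is defined. It is *$h$-DNR* if it is DNR relative to $\emptyset$ and $f(x)<h(x)$ for all $x$.

The system DNR is RCA₀ plus "for every $X$ there is a function that is DNR relative to $X$". The system WWKL₀ is RCA₀ plus "every binary tree that contains at least a fixed positive fraction of the strings of each length has an infinite path".

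**Theorem 1.** *Let $h:\omega\to\omega$ be any function. There are functions $G_0,G_1,\dots$ such that, for every $n$,*

1. *$G_n$ is DNR relative to $G_0\oplus\dots\oplus G_{n-1}$, and*
2. *$G_0\oplus\dots\oplus G_n$ computes no $h$-DNR function.*

**Corollary 2.** *DNR is strictly weaker than WWKL₀, and an ω-model separates them.*

The main theorem of Ambos-Spies, Kjos-Hanssen, Lempp and Slaman [1, Theorem 1.5, restated as 3.1] is Theorem 1 for recursive $h$, with clause 1 required only for even $n$. Their function $G$ is the one whose columns are the $G_n$. Corollary 2 is their Theorem 1.7.

### Previous proofs

The original proof [1] builds all the $G_n$ at once, using systems of Kumabe's bushy trees. Liu [9] obtained Corollary 2 from the much harder theorem by which he separated Ramsey's theorem for pairs from WWKL₀. Finer results on the computational power of bounded DNR functions appear in [5, 7, 10].

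The simplest earlier proof I know is that of Khan and Miller [7, Theorem 3.7]. They add one $G_n$ at a time, by proving Lemma 3 below for recursive $h$. Their forcing conditions carry a set of bad strings that is small in the sense of bushy trees. The argument rests on three combinatorial lemmas: concatenation, smallness preservation and small set closure [7, Lemmas 2.6–2.8].

### What is new

The contribution is the proof of Lemma 3. It uses no bushy trees, no notion of a big or small set of strings, no closure operation and no recursion theorem. Its only combinatorial ingredient is the inequality $|A\cup B|\le |A|+|B|$. It also never uses an algorithm for $h$, which is why Theorem 1 holds for every $h$.

Several ideas are borrowed.

- The one-step formulation, and the alternative between forcing a wrong answer and preventing an answer, follow [7].
- The conditions are a version of A. W. Miller's eventually different forcing [11], which he also analysed by compactness. Our argument is an effective analogue of the fact that σ-centered forcing adds no random reals (see [2]).
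- Quantifying over all possible values of a noneffective parameter, in order to get a $\Sigma^0_1$ question, is familiar from work on Ramsey's theorem [3, 12].

To my knowledge, eventually different forcing has not been used for this theorem before. The proof below uses no result from these sources.

## 2. Proof of Theorem 1

A *string* is a finite sequence of natural numbers. We identify strings and partial functions with their graphs, which are subsets of $\omega\times\omega$. Thus $\sigma\subseteq\tau$ means that $\tau$ extends $\sigma$, and a total $f$ is DNR relative to $X$ exactly when $f\cap J^X=\emptyset$. As usual, $\Phi_e^{X\oplus\tau}(x)=y$ means that the computation halts with output $y$ and queries $\tau$ only within its domain.

A set $S\subseteq\omega\times\omega$ has *width at most $k$* if for every $n$ there are at most $k$ values $v$ with $(n,v)\in S$. It has *finite width* if this holds for some $k\in\omega$. We think of $S$ as a list of forbidden values.

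**Lemma 3.** *Let $h:\omega\to\omega$ be any function, and suppose that $X$ computes no $h$-DNR function. Then there is an $f$, DNR relative to $X$, such that $X\oplus f$ computes no $h$-DNR function.*

*Proof.* A *condition* is a pair $(\sigma,S)$, where $\sigma$ is a string, $S$ has finite width, and $\sigma\cap S=\emptyset$. The set $S$ need not be effective in any way.

We build conditions $(\sigma_e,S_e)$, increasing in both coordinates and with $|\sigma_e|\ge e$, starting from $(\sigma_0,S_0)=(\emptyset,J^X)$. Then $f=\bigcup_e\sigma_e$ is total and is disjoint from every $S_e$. In particular, $f$ is DNR relative to $X$. Stage $e$ will ensure that $\Phi_e^{X\oplus f}$ is not $h$-DNR.

At stage $e$, write $(\sigma,S)=(\sigma_e,S_e)$ and fix $k$ such that $S$ has width at most $k$. Say that a set $T\subseteq\omega\times\omega$ *blocks* the pair $(x,y)$ if

- **(a)** $T$ has width at most $k$ and $T\cap\sigma=\emptyset$, and
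- **(b)** $T$ intersects every string $\tau\supseteq\sigma$ with $\Phi_e^{X\oplus\tau}(x)=y$.

Let $U$ be the set of pairs that no $T$ blocks. *We claim that $U$ is r.e. in $X$.* Given $(x,y)$, use $X$ to enumerate the strings $\tau$ in (b), and let $B_s$ be the finite set enumerated by step $s$. Let $C_s$ be the class of sets $T$ that satisfy (a) and intersect every member of $B_s$. The $C_s$ form a decreasing sequence of closed subsets of the compact space $2^{\omega\times\omega}$, and their intersection is the class of sets blocking $(x,y)$. So $(x,y)\in U$ if and only if some $C_s$ is empty. We can decide whether $C_s$ is empty by trying all subsets of the finite set $\bigcup B_s$. This proves the claim.

Let $\psi(x)$ be the first $y$ for which $(x,y)$ is enumerated into $U$. Then $\psi$ is partial recursive in $X$, so by hypothesis it is not a total $h$-DNR function. Hence there is an $x$ for which one of the following cases holds.

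**Case 1: $\psi(x)=y$, where $y\ge h(x)$ or $y=J(x)$.** The set $S$ satisfies (a) but does not block $(x,y)$. So there is a string $\tau\supseteq\sigma$, disjoint from $S$, with $\Phi_e^{X\oplus\tau}(x)=y$. Pass to the condition $(\tau,S)$. This ensures that $\Phi_e^{X\oplus f}(x)=y$.

**Case 2: $\psi(x)$ is undefined.** Then for each $y$ some set $T_y$ blocks $(x,y)$. Pass to
$$\Bigl(\sigma,\ S\cup\bigcup_{y<h(x)}T_y\Bigr).$$
This is a condition, because by (a) its second coordinate is disjoint from $\sigma$ and has width at most $(h(x)+1)k$. For each $y<h(x)$, the function $f$ will extend $\sigma$ and be disjoint from $T_y$, so by (b) we cannot have $\Phi_e^{X\oplus f}(x)=y$. Thus $\Phi_e^{X\oplus f}(x)$ will be undefined or at least $h(x)$.

In both cases $\Phi_e^{X\oplus f}$ will not be $h$-DNR. To end the stage, append to the string one more value that is not forbidden. This is possible because only finitely many values are forbidden at each position. The result is $(\sigma_{e+1},S_{e+1})$. ∎

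*Proof of Theorem 1.* The empty join is recursive, so it computes no $h$-DNR function: a total recursive $\Phi_e$ agrees with $J$ at $e$. Given $G_0,\dots,G_{n-1}$ whose join $X$ computes no $h$-DNR function, let $G_n$ be the function $f$ provided by Lemma 3. Clauses 1 and 2 then hold for $n$, and the induction continues. ∎

## 3. Proof of Corollary 2

This deduction is standard. It uses the idea of Kučera [8] and Kurtz (see [6, Proposition 3]) that initial segments of a random set give a DNR function. We phrase it directly in terms of a tree, so that no facts about randomness are needed.

For a binary sequence $\rho$ of length at least $x+2$, let $\rho^*(x)<2^{x+2}$ be the number written in binary by its first $x+2$ bits. For a set $A$, let $V^A$ consist of the finite binary strings $\rho$ such that there is no $x$ with $x+2\le|\rho|$ for which $J^A(x)$ halts within $|\rho|$ steps with output $\rho^*(x)$.

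Then $V^A$ is an $A$-recursive tree. Each $x$ excludes at most a fraction $2^{-x-2}$ of the strings of a given length, so $V^A$ contains at least half of the strings of each length. If $P$ is an infinite path through $V^A$, then $P^*$ is DNR relative to $A$. This argument uses only recursive comprehension and finite counting, so it goes through in RCA₀. It shows that WWKL₀ proves DNR, as observed in [4].

For strictness, apply Theorem 1 with $h(x)=2^{x+2}$. Put $X_n=G_0\oplus\dots\oplus G_{n-1}$ and
$$\mathcal I=\{A\subseteq\omega: A\le_T X_n\text{ for some }n\}.$$
This class is closed under join and Turing reducibility, so it is an ω-model of RCA₀.

*DNR holds in $\mathcal I$.* Suppose $A\le_T X_n$. By the $s$-$m$-$n$ theorem there is a total recursive $r$ with $J^{X_n}(r(x))\simeq J^A(x)$ for all $x$. Then $G_n\circ r$ is DNR relative to $A$, and it is recursive in $X_{n+1}$.

*WWKL₀ fails in $\mathcal I$.* The tree $V^\emptyset$ is recursive, so it belongs to $\mathcal I$. Every path $P$ through it computes the $h$-DNR function $P^*$, so no path belongs to $\mathcal I$. ∎

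## 4. Remarks

### Comparison with the bushy tree proof

The table shows what replaces each part of the argument in [7].

| Task | Khan–Miller | Here |
|---|---|---|
| Record what must be avoided | An upward closed set of strings that is $k$-small and $k$-closed, both defined through finite $k$-bushy trees | At most $k$ forbidden values at each position |
| Combine finitely many restrictions | Smallness preservation lemma, proved by labelling a tree inductively | A union of finite sets |
| Extend the string and still have a condition | Concatenation and small set closure lemmas | Immediate from the definition |
| Make the question r.e. in $X$ | Search for a bushy tree | Compactness of $2^{\omega\times\omega}$ |

The only cost is the compactness argument, which is given in full above.

Blocking is a different notion from smallness. For example, $\{\langle a,a\rangle:a\in\omega\}$ is 2-small above the empty string in the sense of [7], but no set of finite width intersects all its members. Bushy forcing allows the forbidden values at position $n$ to depend on $f\restriction n$. The proof above shows that this theorem does not need that freedom.

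### A more general statement

The proof of Lemma 3 uses only that each input has finitely many correct outputs. Call $g$ a *selector* for a sequence $R=(R_x)_{x\in\omega}$ of finite subsets of $\omega$ if $g(x)\in R_x$ for all $x$.

**Proposition 4.** *Let $\mathcal R$ be a nonempty countable family of such sequences, of arbitrary complexity, and suppose $X$ computes no selector for any of them. For every $S_0$ of finite width there is a total $f$, disjoint from $S_0$, such that $X\oplus f$ computes no selector for any of them.*

*Proof.* Run the proof of Lemma 3 from $(\emptyset,S_0)$, with one stage for each pair $(e,R)\in\omega\times\mathcal R$. The partial function $\psi$ is not a selector for $R$, so for some $x$ either $\psi(x)$ is defined and lies outside $R_x$, or $\psi(x)$ is undefined. In the first event, act as in Case 1. In the second, act as in Case 2, taking the union over $y\in R_x$. Either way, $\Phi_e^{X\oplus f}(x)$ is undefined or lies outside $R_x$. ∎

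Take $R_x=\{y<h(x):(x,y)\notin J\}$, with $h$ ranging over a countable family, and iterate as before. This gives one sequence $(G_n)$ that satisfies Theorem 1 for all recursive $h$ at once, or even for all arithmetical $h$. In particular, $G_0$ is DNR and computes no recursively bounded DNR function, which recovers [1, Theorem 1.8] as well.
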